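# Atom–light solitons with any number of humps: a sharp existence theorem and stable bound states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cubic equations for a laser beam copropagating with a dilute Bose–Einstein condensate. Solitons with any prescribed number of humps, as well as periodic trains, are proved to exist for all values of the relative wave number κ > 0 and the collision parameter β ≥ 0, with one exception. At (κ, β) = (1, 0) only the single hump exists. For κ slightly above 1 we also construct trains with arbitrary sign patterns of the atom field. Any node in the atom field makes them unstable. Trains whose nodes are all in the laser field are spectrally stable above an explicit threshold 8.7 < β\* < 9, apart from finitely many resonant values of β for each number of humps.

## Introduction

A condensate and a red-detuned laser beam can guide each other although neither is self-focusing. Simulations of this system show the emission of soliton-like jets and the formation of bound pairs [2]. To explain them, Cattani, Kim, Hansson, Anderson and Lisak [1] computed multi-hump and periodic stationary states at a few parameter values, and suggested that multi-hump states exist for every collision strength. They described two-hump states by an effective potential and regarded them as unstable seeds of the observed motion.

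The closest theory is that of Yang, who constructed widely separated vector solitons by asymptotic tail matching [3] and derived formulas for the small eigenvalues of a pair [4]. In his birefringent-fibre model these pairs were always unstable, through a phase mode that an effective potential does not capture. Pelinovsky and Yang [5] also found the multi-hump solitons of the non-integrable cubic model unstable, although saturation can stabilise them.

Rigorous results exist for branches bifurcating from a one-component soliton [6]. Multi-bump states have also been obtained from one-component homoclinic loops under a transversality hypothesis [7]. Neither approach applies here, since the atom–light system has no one-component solitons. A complete classification [8] and spectral stability [9] are known for the integrable Manakov system.

Below we settle existence for all parameters, with no assumption of large separation or transversality. We then prove that multi-hump states can be spectrally stable, for any number of humps. We know of no earlier proof of this for sign-changing bright solitons of incoherently coupled cubic equations outside the Manakov case.

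## Model equations

We use the propagation equations of [2] under the assumptions of [1]: low density, one transverse dimension, red detuning and equal carrier wave numbers. After rescaling, with $b=\beta/3\ge0$,

$$i\psi_z+\psi_{xx}+(|\mathcal E|^2-b|\psi|^2)\psi=0,\qquad i\mathcal E_z+\mathcal E_{xx}+|\psi|^2\mathcal E=0. \tag{1}$$

States $\psi=\phi(x)e^{iz}$, $\mathcal E=a(x)e^{i\kappa z}$ with real profiles and $\kappa>0$ satisfy

$$\phi''=(1+b\phi^2-a^2)\phi,\qquad a''=(\kappa-\phi^2)a. \tag{2}$$

A solution is *localised* if it is nonzero and tends to zero at $\pm\infty$. It then has *zero energy*:

$$\phi'^2+a'^2=\phi^2+\kappa a^2-\phi^2a^2+\tfrac b2\phi^4. \tag{3}$$

In vector form, (2) is $L_\infty U=\mathcal N(U)$, where $U=(\phi,a)$, $L_\infty=\mathrm{diag}(1-\partial_x^2,\kappa-\partial_x^2)$ and $\mathcal N(U)=(a^2\phi-b\phi^3,\phi^2a)$. Perturbations of $U$ with real part $f$ and imaginary part $h$ have normal modes $e^{\lambda z}$ determined by

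$$L_+f=-\lambda h,\qquad L_-h=\lambda f, \tag{4}$$

$$L_+=L_\infty-\mathcal N'(U),\qquad L_-=L_\infty-\mathrm{diag}(a^2-b\phi^2,\phi^2).$$

The state is *spectrally stable* if the $L^2$ spectrum of (4) is imaginary, and *unstable* otherwise. Since the potentials decay, any spectrum off the imaginary axis consists of eigenvalues.

## The physical setup of the problem

Neighbouring humps attract through a field that keeps its sign between them and repel through a field that changes sign. A bound train should therefore have its nodes in the field with the shorter tails. Accordingly, put

$$(u,v)=(\phi,a)\ \text{ if }\kappa>1,\qquad (u,v)=(a,\phi)\ \text{ if }\kappa\le1.$$

We count humps as lobes of $v$.

**Theorem 1.**

(i) *If $(\kappa,b)\ne(1,0)$, then for every $N\ge1$ eqs. (2) have a localised solution in which $u>0$ and $v$ has exactly $N-1$ zeros, all simple. They also have a periodic zero-energy solution in which $u>0$ and $v$ changes sign.*

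(ii) *If $(\kappa,b)=(1,0)$, every localised solution satisfies $|\phi|=|a|=\sqrt2\,\mathrm{sech}(x-x_0)$.*

Whether a train survives propagation depends also on the exchange of atoms and light between its humps. This exchange is governed by

$$\Gamma(b)=(1+b)\sum_{\ell=1,3,5,\dots}\frac{4(2\ell+1)}{\ell(\ell+1)\,[\ell(\ell+1)+4b+2]}. \tag{5}$$

The sum decreases with $b$, so $b^2/\Gamma$ increases strictly from $0$ to $\infty$. Define $b_*$ by $b_*^2=4\Gamma(b_*)$. Let $\nu_\pm$ be the roots of

$$\Gamma\nu^2+b\nu+1=0, \tag{6}$$

and let $\mu_k=4\sin^2(k\pi/2N)$ for $1\le k<N$.

**Theorem 2.** *Fix $b>0$, $N\ge2$ and signs $\sigma_1,\dots,\sigma_{N-1}$. For all sufficiently small $\varepsilon=\sqrt\kappa-1>0$, eqs. (2) have a localised solution made of $N$ humps with spacings asymptotic to $\varepsilon^{-1}\ln(1+b)$. From hump $j$ to hump $j+1$, the sign of $\phi$ is multiplied by $\sigma_j$ and that of $a$ by $-\sigma_j$.*

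(i) *If some $\sigma_j=-1$, or if $b<b_*$, this solution is unstable.*

(ii) *If all $\sigma_j=1$, $b>b_*$, and $\mu_k\nu_+\ne\mu_l\nu_-$ for all $k,l$, it is spectrally stable.*

*For each $N$ the last condition excludes only finitely many $b$. Both conditions on $b$ hold if $b\sin(\pi/N)>2\sqrt{\Gamma(b)}$.*

## Stationary solutions

We prove Theorem 1 by shooting and counting nodes, a strategy familiar from scalar radial problems [10]. Here it works because (3) prevents the zeros of the two fields from crossing.

### Preliminaries

We first remove blow-up. If $b>0$, choose $R>\kappa$ with $bR^2/2-\kappa bR-\kappa>0$. Replace $b\phi^2$ in (2) by $g(\phi^2)$, where $g$ is smooth, bounded and nondecreasing, and $g(\rho)=b\rho$ for $\rho\le R$. The last term in (3) becomes $G(\phi^2)$, with $G(\rho)=\int_0^\rho g$. If $b=0$, take $g=0$ and $R=\infty$. By (3), zero-energy solutions are now global.

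At a local maximum $\rho>\kappa$ of $\phi^2$, the equation gives $a^2\ge1+g(\rho)$, while (3) gives $(\rho-\kappa)a^2\le\rho+G(\rho)$. Hence

$$m(\rho):=(\rho-\kappa)(1+g(\rho))-\rho-G(\rho)\le0.$$

For $b>0$ we have $m(R)>0$, and $m'=(\rho-\kappa)g'\ge0$ for $\rho\ge R$. So every local maximum of $\phi^2$ lies below $R$. Localised and periodic zero-energy solutions of the modified system therefore solve (2).

With $p=\min(1,\sqrt\kappa)$ and $q=\max(1,\sqrt\kappa)$, the modified system is

$$u''=[p^2+g_u(u^2)-v^2]u,\qquad v''=[q^2+g_v(v^2)-u^2]v, \tag{7}$$

where one of $g_u,g_v$ is $g$ and the other is zero. Until Theorem 1 is proved, "solution" means a nonzero zero-energy solution of (7). We use four elementary facts.

**(a)** By (3), $u$ and $v$ have no common zero. A component that is not identically zero has only simple zeros.

**(b)** By Sturm comparison, there is a constant $C_0$ such that, if one component exceeds $C_0$ in modulus on a unit interval, the other has a zero there.

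**(c)** Fix a small disc $\mathbb D=\{u^2+v^2\le\delta^2\}$, on and near which both brackets in (7) exceed $p^2/4$. By convexity, a nontrivial component has at most one zero during a stay in $\mathbb D$. If the stay is a half-line, the component has no zero there and decays monotonically.

**(d)** A solution decaying at $+\infty$ has $e^{px}(u,u')\to A(1,-p)$ and $e^{qx}(v,v')\to B(1,-q)$. A coefficient vanishes only if its component vanishes identically. We write $\bar A,\bar B$ for the corresponding coefficients at $-\infty$.

**Lemma 1.** *A solution with $uv\ne0$ on a half-line $[X,\infty)$ tends to zero at $+\infty$.*

*Proof.* We may assume $\phi,a>0$ there. We first show that $a$ is eventually monotone. If $\phi'>0$ throughout, then $a''$ eventually has one sign, which suffices. Otherwise move $X$ so that $\phi'(X)\le0$, and set

$$E=\phi'^2-\phi^2-G(\phi^2),\qquad E'=-2a^2\phi\phi'.$$

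Suppose $a$ has a local minimum at $x_0>X$. Then (3) gives $E(x_0)=a^2(\kappa-\phi^2)\ge0$, so $\phi'(x_0)\neq0$.

If $\phi'(x_0)>0$, then $E>0$ at the preceding zero of $\phi'$, which contradicts the definition of $E$. If $\phi'(x_0)<0$, then $E$ increases and $\phi'\le-\sqrt E$ until $\phi$ vanishes, which is also excluded. So $a$ has no local minimum and is eventually monotone. By (b), its limit $a_\infty$ is finite.

The ratio $r=\phi'/\phi$ satisfies $r'\le C-r^2$. It is bounded below, since otherwise it would reach $-\infty$ at a finite point. If $\phi$ were unbounded, it would thus exceed $C_0$ on a unit interval, contradicting (b).

Every limit of translates is therefore a bounded zero-energy orbit with $a\equiv a_\infty$. If $a_\infty>0$, then $\phi^2\equiv\kappa$, and (3) gives $0=\kappa+G(\kappa)$, which is false. So $a_\infty=0$. The limit of $\phi$ is then a bounded solution of $\phi''=(1+g)\phi$ on $\mathbb R$, hence zero. ∎

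Put $s=(1+b)^{-1/2}$. Call a solution decaying at $-\infty$ *steep* if $\bar A=0$, or if $\kappa=1$ and $|\bar B|>s|\bar A|$.

**Lemma 2.** *Let a steep solution lie in $\mathbb D$ for $x\le0$. For it, and for all solutions with nearby data at $0$, $u$ has a zero in $x\ge0$ before $v$ does.*

*Proof.* If $\bar A=0$, then $u\equiv0$ and $|v|$ increases to infinity, so (b) applies.

Otherwise $\kappa=1$, and we may take $u,v>0$ initially. Suppose $u$ does not vanish first. By Lemma 1, both are positive on some $(-\infty,X)$, where either $v(X)=0$, or $X=\infty$ and both decay. On this interval $v^2<R$, so

$$(uv'-vu')'=uv\,[(1+b)v^2-u^2].$$

Initially $v/u>s$. Hence the Wronskian is positive and increasing, and $v/u>s$ persists. But the Wronskian has a nonpositive limit at $X$, a contradiction. The conclusion extends to nearby solutions by (a). ∎

Applying Lemma 2 after the reflection $x\to-x$ gives

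$$|B|\le sA\quad\text{for every localised solution with }u>0,\text{ when }\kappa=1. \tag{8}$$

The next lemma is a version of the energy balance near a Hamiltonian saddle (compare [3, 11]).

**Lemma 3.** *Let solutions $(u_j,v_j)$ lie in $\mathbb D$ on $[0,T_j]$, with $T_j\to\infty$. Suppose their data at $0$ and at $T_j$ converge to those of solutions with coefficients $(A,B)$ at $+\infty$ and $(\bar A,\bar B)$ at $-\infty$, respectively. Then, in $C^1_{\rm loc}$,*

$$e^{pT_j/2}u_j(T_j/2+y)\to Ae^{-py}+\bar Ae^{py},\qquad e^{qT_j/2}v_j(T_j/2+y)\to Be^{-qy}+\bar Be^{qy}. \tag{9}$$

*Moreover, $A\bar A=0$ if $p<q$, and $A\bar A+B\bar B=0$ if $p=q$.*

*Proof.* Drop the index $j$. Write $u''=(p^2+V)u$ and $\omega=e^{-px}+e^{-p(T-x)}$. The maximum principle gives $|u|,|v|\le\delta(e^{-px/2}+e^{-p(T-x)/2})$, so $|V|\le C\delta^2\omega$.

The Dirichlet Green function of $p^2-\partial_x^2$ is at most $e^{-p|x-x'|}/2p$, and $e^{-p|x-x'|}\omega(x')\le\omega(x)$. Therefore $\sup|u|/\omega\le\delta+C\delta^2\sup|u|/\omega$. For small $\delta$ this gives $|u|\le2\delta\omega$, and so

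$$[e^{px}(u-u'/p)]'=-e^{px}Vu/p=O(e^{-px})\quad\text{on }[0,T/2+y].$$

By dominated convergence, $e^{px}(u-u'/p)\to2A$ at $x=T/2+y$. Starting from the other end gives $e^{p(T-x)}(u+u'/p)\to2\bar A$. The same argument, with $q$ in the weight, applies to $v$. This proves (9).

At $x=T/2$, eq. (3) now reads $p^2A\bar Ae^{-pT}+q^2B\bar Be^{-qT}=o(e^{-pT})$, which gives the last assertion. ∎

**Lemma 4.** *Let $(\kappa,b)\ne(1,0)$. Suppose solutions $(u_j,v_j)$ converge locally to a localised solution with $u>0$, which lies in the interior of $\mathbb D$ for $x\ge0$. For large $j$, on $x\geq 0$, the function $v_j$ has at most one zero before $u_j$ vanishes. At such a zero, $u_j'<0$.*

*Proof.* By (c), we need only consider solutions that leave $\mathbb D$, at points $T_j\to\infty$. It suffices to treat subsequences along which the exit data converge. Here $A>0$ and $B\ne0$, since there are no one-component localised solutions.

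If $p<q$, Lemma 3 gives $\bar A=0$. If $p=q$, then $b>0$ and $s<1$, and Lemma 3 with (8) gives $|\bar A|\le s|\bar B|$. In both cases the outgoing limit is steep.

By Lemma 2, any zero of $v_j$ that precedes all zeros of $u_j$ lies in $[0,T_j]$. By (c), there is at most one.

If there is one, then $B\bar B<0$, and (9) places it at $T_j/2+y_0+o(1)$, where $e^{2qy_0}=|B/\bar B|$. There $u_j'$ has the sign of $\bar Ae^{2py_0}-A$. This equals $-A$ if $p<q$, and is at most $(s^2-1)A<0$ if $p=q$. ∎

### Multi-hump solutions

The local unstable manifold of the origin is a graph over $\mathbb D$. Shoot from its points with $(u,v)=\delta(\cos\vartheta,\sin\vartheta)$. Let $\Theta_N$ be the set of $\vartheta\in(0,\pi/2)$ for which $v$ has at least $N$ zeros before any zero of $u$. This set is open by (a).

At $\vartheta=0$, $u$ increases to infinity, so $\Theta_N$ contains all small $\vartheta>0$ by (b). It contains no $\vartheta$ near $\pi/2$, by Lemma 2. Hence it has a component $(0,\vartheta_N)$ with $\vartheta_N<\pi/2$ and $\vartheta_N\notin\Theta_N$.

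At $\vartheta_N$, $u$ has no zero. Otherwise, by (a), the number of zeros of $v$ before the first zero of $u$ would be locally constant in $\vartheta$, and $\vartheta_N$ would belong to $\Theta_N$. Thus $u>0$, and $v$ has $k\le N-1$ zeros. By Lemma 1 the solution is localised.

Letting $\vartheta\uparrow\vartheta_N$ in Lemma 4 gives $N\le k+1$. Therefore $k=N-1$.

### Periodic solutions

Now shoot from $(u,u',v)(0)=(t,0,0)$, with $t>0$ and $v'(0)>0$ fixed by (3). Then $u$ is even and $v$ is odd. Let $\mathcal T$ be the open set of $t$ for which $v$ has a first positive zero $x_1$, with $u>0$ on $[0,x_1]$. The function $F(t)=u'(x_1)$ is continuous on $\mathcal T$.

As $t\to\infty$, in the variable $y=tx$ we have $u/t\to1$ and $v\to c\sin y$, where $c^2=p^2+g_u(\infty)$. So large $t$ belong to $\mathcal T$, and

$$F(t)\to\int_0^\pi(c^2-c^2\sin^2y)\,dy>0.$$

As $t\to0$, apply Lemma 3 along subsequences to the symmetric stay in $\mathbb D$. Here $A=\bar A$ and $B=-\bar B$. Thus $\bar A=0$ if $p<q$, and $|\bar A|=|\bar B|$ if $p=q$. The outgoing limit is steep, so small $t$ are not in $\mathcal T$.

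The unbounded component of $\mathcal T$ is therefore $(t_*,\infty)$ with $t_*>0$. At $t_*$ neither field vanishes for $x>0$, since either one vanishing first is an open condition. This solution is localised by Lemma 1, so Lemma 4 gives $F<0$ just above $t_*$.

Hence $F$ has a zero. For that solution $u$ is even and $v$ is odd about both $0$ and $x_1$, so it is periodic. This proves Theorem 1(i).

### The exceptional point

Let $(\kappa,b)=(1,0)$ and consider a localised solution. Then

$$(\phi\pm a)''=(1\mp\phi a)(\phi\pm a).$$

If $\phi\equiv\pm a$, we obtain the sech soliton. Suppose this is not the case. Both combinations are then nontrivial, and their logarithmic derivatives tend to $\pm1$ at $\mp\infty$.

The finitely many zeros of $\phi a$ divide the line into intervals. On each, let $\alpha$ and $\gamma$ be the logarithmic derivatives of the larger and the smaller of $|\phi\pm a|$. Then

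$$\alpha'=1-|\phi a|-\alpha^2,\qquad \gamma'=1+|\phi a|-\gamma^2.$$

At a finite endpoint the two moduli are equal and nonzero, and (3) gives $\alpha^2+\gamma^2=2$. Also $\alpha\ge\gamma$ at a left endpoint and $\alpha\le\gamma$ at a right endpoint. These relations hold as limits at infinite endpoints.

We claim that $\alpha+\gamma\ge0$ at the left endpoint implies the same at the right endpoint. At the left, the hypothesis gives $\alpha\ge1\ge|\gamma|$. Since $\gamma$ can cross $\pm1$ only upwards, $\gamma>-1$ inside the interval. In particular, neither combination vanishes.

Suppose $\alpha+\gamma<0$ at the right endpoint. There $\alpha\le-1$ and $\gamma<1$, so $|\gamma|<1$ throughout the interior. Take a subinterval on which $|\alpha|<1$ and $\alpha$ runs from $1$ to $-1$. On it,

$$(\alpha+\gamma)'=2-\alpha^2-\gamma^2>0.$$

Yet $\alpha+\gamma$ starts at $1+\gamma\ge0$ and ends at $\gamma-1\le0$. This contradiction proves the claim.

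The sum $\alpha+\gamma$ is continuous across endpoints and equals $2$ at $-\infty$. By induction it is nonnegative at $+\infty$, where it must equal $-2$. This proves Theorem 1(ii). ∎

## Jet emission and bound states

We now prove Theorem 2. The reduction to small eigenvalues follows the general approach to multi-pulses [12], and the final step is a Krein index argument [13]. Throughout, $b$ and $N$ are fixed and $\varepsilon\downarrow0$.

### A single hump

Let $Q=\sqrt2\,\mathrm{sech}\,x$ and $n=1+b$. At $\kappa=1$ the single hump is $S=(Q,\sqrt nQ)$, and both entries of $L_-$ equal $1-\partial_x^2-Q^2$. Along the orthogonal directions $(1,\sqrt n)$ and $(\sqrt n,-1)$, the operator $L_+$ splits into

$$L_\parallel=1-\partial_x^2-3Q^2,\qquad L_\perp=1-\partial_x^2+(1+2b)Q^2.$$

Thus the spectrum below $1$ consists of the simple eigenvalues $-3$ and $0$ for $L_+$, and a double eigenvalue $0$ for $L_-$. From $L_-(xS)=-2S'$ and $L_\parallel(xQ)'=-2Q$ we find

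$$\langle L_-^{-1}S',S'\rangle=2+b,\qquad\langle L_\parallel^{-1}Q,Q\rangle=-1. \tag{10}$$

The associated Legendre functions $w_\ell=\mathrm{sech}\,x\,P_\ell'(\tanh x)$, $\ell\ge1$, form an orthogonal basis of $H^1$. They satisfy

$$L_\perp w_\ell=[\ell(\ell+1)+4b+2]\,\mathrm{sech}^2x\;w_\ell,\qquad\int\mathrm{sech}^2x\;w_\ell w_{\ell'}\,dx=\frac{2\ell(\ell+1)}{2\ell+1}\delta_{\ell\ell'}.$$

Also $\langle Q,w_\ell\rangle$ equals $2\sqrt2$ for odd $\ell$ and $0$ for even $\ell$. Expansion in this basis gives $n\langle L_\perp^{-1}Q,Q\rangle=\Gamma$, with $\Gamma$ as in (5).

Let $\zeta_1=(S_1,0)$, $\zeta_2=(0,S_2)$ and $D_{ik}=-\langle L_+^{-1}\zeta_i,\zeta_k\rangle$. Resolving $\zeta_i$ along the two directions above gives

$$D=\frac1{1+n}\begin{pmatrix}1-\Gamma&n+\Gamma\\ n+\Gamma&n^2-\Gamma\end{pmatrix},\qquad\det D=-\Gamma,\qquad D_{22}-D_{11}=b.$$

With $Z=\mathrm{diag}(1,-1)$, it follows that

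$$\det(Z-\nu D)=-(\Gamma\nu^2+b\nu+1). \tag{11}$$

Since $L_+$ is invertible on even functions, $S$ continues to an even solution for small $\varepsilon>0$. This solution and its derivatives are uniformly $O(e^{-|x|})$.

Put $p_1=1$, $p_2=\sqrt\kappa$ and $F_i=\mathcal N_i(S)=O(e^{-3|x|})$. Then $S_i\sim A_ie^{-p_i|x|}$, where $A_i=(2p_i)^{-1}\int e^{p_ix}F_i\,dx$. In particular, $A_1^2\to8$ and $A_2^2\to8n$. The overlap integrals are

$$I_i(t)=\langle F_i,S_i(\cdot-t)\rangle=\frac1{2p_i}\iint F_i(x)F_i(y)e^{-p_i|t+y-x|}dx\,dy=2p_iA_i^2e^{-p_it}+O(e^{-2t}). \tag{12}$$

The last step replaces $|t+y-x|$ by $t+y-x$, which changes the integrand only where $x-y>t$. The expansion may be differentiated twice, by moving the derivatives onto $F_i$.

### Construction of the trains

Set

$$T=\varepsilon^{-1}\ln(\kappa A_2^2/A_1^2)\sim\varepsilon^{-1}\ln(1+b),\qquad\eta=e^{-T}.$$

This is Yang's spacing [3]. Let $S^j$ be $S(\cdot-x_j)$ with the prescribed component signs, and let the gaps $T_j=x_{j+1}-x_j$ satisfy $|T_j-T|\le\sqrt\eta$. Put $\chi_j=(S^j)'$.

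The error estimates below use three bounds for $e_j=e^{-|x-x_j|}$. For $j\ne k$ we have $e_je_k=O(\eta)$ and $\int e_je_k=O(T\eta)$. For $|j-k|\ge2$ we have $\int e_je_k=O(T\eta^2)$.

Consider $L_\pm$ at any profile within $O(\eta)$ of $\sum S^j$ in $H^2$. Their low spectrum converges to $N$ copies of that of one hump. The upper bounds come from translated eigenfunctions, and the lower bounds from the IMS localisation formula [14]. So $L_+$ has $N$ eigenvalues near $-3$ and $N$ near $0$, while $L_-$ has $2N$ near $0$. The remaining spectrum lies above $1/2$.

Both the residual of $\sum S^j$ and the vectors $L_+\chi_j$ are $O(\eta)$ in $L^2$. Hence $L_+$ is uniformly invertible on the orthogonal complement of the $\chi_j$. The contraction principle gives $U=\sum S^j+w$, continuous in the gaps, with $\|w\|_{H^2}=O(\eta)$ and

$$\mathcal R:=L_\infty U-\mathcal N(U)\in\mathrm{span}\{\chi_j\}.$$

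Put $W_j=-\sigma_j(I_1-I_2)$ and $W_0=W_N=0$. Since $\mathcal N'(S^j)\chi_j=L_\infty\chi_j$,

$$c_j:=\langle\mathcal R,\chi_j\rangle=-\sum_{k=j\pm1}\langle L_\infty\chi_j,S^k\rangle+O(T\eta^2)=W_j'(T_j)-W_{j-1}'(T_{j-1})+O(T\eta^2).$$

By (12), for $j<N$,

$$c_1+\dots+c_j=2\sigma_jA_1^2e^{-T_j}\big(1-e^{-\varepsilon(T_j-T)}\big)+O(T\eta^2).$$

At $T_j=T\pm\sqrt\eta$ the first term is asymptotic to $\pm16\sigma_j\varepsilon\eta^{3/2}$ and dominates the error. The Poincaré–Miranda theorem therefore provides gaps with $c_1=\dots=c_{N-1}=0$.

Translation invariance gives $\langle\mathcal R,U'\rangle=0$. Hence $c_N=-\langle\mathcal R,w'\rangle=O(\eta)|c_N|$, so $c_N=0$. Thus $U$ solves (2).

### Small eigenvalues

Let $\zeta_{ij}$ be $S^j$ with only its $i$-th component retained, so that $L_-\zeta_{ij}=O(\eta)$. The single-hump equations and the overlap bounds give

$$\langle L_+\chi_j,\chi_{j+1}\rangle=-\langle L_\infty\chi_j,\chi_{j+1}\rangle+O(T\eta^2)=-W_j''(T_j)+O(T\eta^2),$$

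$$\langle L_-\zeta_{ij},\zeta_{i,j+1}\rangle=-Z_{ii}\sigma_jI_i(T_j)+O(T\eta^2).$$

By (12), $W_j''(T_j)\sim16\sigma_j\varepsilon\eta$ and $I_i(T_j)\sim16\eta$. Entries between more distant humps are $O(T\eta^2)$.

The row sums are $O(\eta^2)$, because $\sum_j\chi_j$ and $\sum_j\zeta_{ij}$ differ by $O(\eta)$ from the exact zero modes $U'$, $(\phi,0)$ and $(0,a)$. This determines the diagonal entries. The two matrices are therefore

$$16\varepsilon\eta\,(K+o(1))\quad\text{and}\quad16\eta\,(Z\otimes K+o(1)), \tag{13}$$

where $K$ is the matrix of the form $\sum_j\sigma_j(\xi_{j+1}-\xi_j)^2$.

Write (4) as $(\mathcal L+\lambda J)y=0$, with $y=(f,h)$, $\mathcal L=L_+\oplus L_-$ and $Jy=(h,-f)$. Let $\Pi$ be the spectral projection of $\mathcal L$ onto its $3N$ small eigenvalues. As a basis of its range, take the projections of $(\chi_j,0)$ and $(0,\zeta_{ij})$. Projection changes these vectors by $O(\eta)$ and the matrices (13) by $O(\eta^2)$.

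For small $\lambda$, eliminating $(1-\Pi)y$ reduces (4) exactly to the kernel of the analytic matrix

$$M(\lambda)=\Pi\mathcal L\Pi+\lambda\Pi J\Pi-\lambda^2\Pi J\mathcal L^{-1}(1-\Pi)J\Pi+O(|\lambda|^3).$$

Here $\Pi J\Pi=O(T\eta)$, since $\langle\chi_j,\zeta_{ij}\rangle=0$ by parity.

The $\lambda^2$ term is block diagonal. Its blocks are the reduced inverse of $L_-$ on the $\chi_j$ and that of $L_+$ on the $\zeta_{ij}$. They converge to $(2+b)I$ and $-D\otimes I$, because the reduced inverses are uniformly bounded and translates of the single-hump preimages solve the required equations up to $o(1)$. Thus, for $|\lambda|\le C\sqrt\eta$,

$$M=\begin{pmatrix}16\varepsilon\eta(K+o(1))+\lambda^2((2+b)I+o(1))&O(T\eta^{3/2})\\ O(T\eta^{3/2})&16\eta(Z\otimes K+o(1))-\lambda^2(D\otimes I+o(1))\end{pmatrix}. \tag{14}$$

*Position modes.* Set $\lambda=4\sqrt{\varepsilon\eta}\,\Lambda$. In the second block, use a basis containing the two exact zero modes, on which $L_-$ vanishes identically. Scale the rows and columns of these two modes, and those of the first block, by $(16\varepsilon\eta)^{-1/2}$. Scale the others by $(16\eta)^{-1/2}$.

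The matrix $D$ is invertible, and $K$ is nondegenerate modulo constants. So the scaled determinant converges locally uniformly to a nonzero multiple of $\Lambda^4\det(K+(2+b)\Lambda^2)$. By Hurwitz's theorem, every nonzero eigenvalue $\mu$ of $K$ produces a pair of eigenvalues with

$$\lambda^2=-\frac{16\,\varepsilon\eta\,\mu}{2+b}\,(1+o(1)). \tag{15}$$

If some $\sigma_j=-1$, then $K$ has a negative eigenvalue, and the train is unstable.

*Phase modes.* From now on all $\sigma_j=1$, so the nonzero eigenvalues of $K$ are the $\mu_k$. With $\lambda=4\sqrt\eta\,\Lambda$,

$$M/16\eta\to\mathrm{diag}\big((2+b)\Lambda^2I,\ Z\otimes K-\Lambda^2D\otimes I\big).$$

By (11) and Hurwitz's theorem, there are pairs of eigenvalues with

$$\lambda^2=16\,\eta\,\mu_k\nu_\pm\,(1+o(1)). \tag{16}$$

If $b<b_*$, the roots $\nu_\pm$ are not real, and the train is unstable. This completes part (i).

Under the hypotheses of part (ii), the $\nu_\pm$ are negative, and the $4(N-1)$ nonzero limiting roots $\Lambda$ are imaginary and simple. A small disc about each contains exactly one rescaled eigenvalue. The spectrum of (4) is invariant under $\lambda\to-\bar\lambda$, so these eigenvalues are exactly imaginary.

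### The rest of the spectrum

Consider the Hermitian form $\mathcal H(y,y')=\langle\mathcal Ly,y'\rangle$. By (13) and the three exact zero modes, $L_+$ has $N$ negative eigenvalues and $L_-$ has $N-1$. Hence $\mathcal H$ has negative index $2N-1$. The negative eigenvalues of $L_-$ all belong to its laser entry, so by Sturm's theorem $\phi$ has no zeros and $a$ has $N-1$.

Since $J$ is skew-adjoint, eigenvectors of (4) satisfy

$$\mathcal H(y,y')=0\quad\text{whenever }\lambda+\bar\lambda'\ne0. \tag{17}$$

For an imaginary eigenvalue, (4) also gives $\mathcal H(y,y)=2\langle L_-h,h\rangle$.

For the modes (16), the normalised null vector of $M$ tends, up to a phase, to $(0,d_\pm\otimes\theta_k)$. Here $d_\pm$ and $\theta_k$ are real unit vectors with $Zd_\pm=\nu_\pm Dd_\pm$ and $K\theta_k=\mu_k\theta_k$. Since $(1-\Pi)y=O(\lambda)$, we have $f=o(1)$. By $L_-h=\lambda f$, the part of $h$ outside the small spectral subspace contributes $o(\eta)$ to $\langle L_-h,h\rangle$. Therefore

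$$\mathcal H(y,y)=32\eta\,\big(\mu_k\,d_\pm\!\cdot Zd_\pm+o(1)\big).$$

Since $\nu_+\ne\nu_-$, the vectors $d_\pm$ form a $Z$-orthogonal basis. Exactly one of them has $d\cdot Zd<0$. This gives $2(N-1)$ eigenvectors of negative energy, mutually $\mathcal H$-orthogonal by (17).

Scaling supplies one more negative direction, $y_0=((xU)',0)$. Indeed, $L_+(xU)'=-2(\phi,\kappa a)$, so

$$\mathcal H(y_0,y_0)=-\|\phi\|^2-\kappa\|a\|^2<0.$$

This vector is $\mathcal H$-orthogonal to every eigenvector with $\lambda\ne0$, because $f=L_-h/\lambda$ and $(\phi,\kappa a)\in\ker L_-$.

Together these vectors span a negative subspace $Y$ of the maximal dimension $2N-1$. Hence $\mathcal H\ge0$ on its $\mathcal H$-orthogonal complement $Y^\perp$.

Suppose $y$ is an eigenvector with $\mathrm{Re}\,\lambda\ne0$. Then $y\in Y^\perp$, and $\mathcal H(y,y)=0$ by (17). The Cauchy–Schwarz inequality on $Y^\perp$ shows that $y$ is $\mathcal H$-orthogonal to $Y^\perp$ as well as to $Y$. So $\mathcal Ly=0$, contradicting $\lambda\neq0$. The train is spectrally stable.

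Finally, by (6), a resonance $\mu_k\nu_+=\mu_l\nu_-$ requires

$$b^2/\Gamma=2+\mu_k/\mu_l+\mu_l/\mu_k\le4/\sin^2(\pi/N).$$

Since $b^2/\Gamma$ is strictly increasing, the last assertions of Theorem 2 follow. ∎

### Consequences

The terms of the sum in (5) with $\ell\ge11$ total less than $2\sum_{\ell\ge10}[\ell^{-2}-(\ell+1)^{-2}]=0.02$. Five terms and this bound give $4\Gamma(3)<8.7<3^2$. Seven terms give $4\Gamma(2.9)>8.43>2.9^2$. Hence $\beta_*=3b_*$ lies between $8.7$ and $9$.

For the rubidium value $\beta=38.4281$ used in [1], the sum is below $0.198$. Thus $b^2/\Gamma>60>4/\sin^2(\pi/12)$. For small $\varepsilon$, the trains with nodeless atom field are therefore spectrally stable for every $N$ from 2 to 12.

For $N=2$, eqs. (15) and (16) agree with Yang's formal formulas [4], and they separate two kinds of pair:

- **Odd atom field and even laser field.** This is the parity displayed in fig. 3 of [1]. Deviations of the separation from equilibrium grow at a rate asymptotic to $[32\varepsilon\eta/(2+b)]^{1/2}$, which describes the onset of either ejection or approach.
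- **Even atom field and odd laser field.** The same expression is now an oscillation frequency. For $\beta>\beta_*$ the pair has no growing normal mode.

The phase instability found in [4] can be avoided here because $\det D<0$. If $\det D$ were positive, the roots of $\det(Z-\nu D)$ would have opposite signs, and one phase mode would always grow.

## Conclusions

The multi-hump and periodic states computed in [1] exist for all $\kappa>0$ and $\beta\ge0$ other than $(\kappa,\beta)=(1,0)$, and every number of humps occurs. At the exceptional point the single hump is the only localised state. Multi-hump states need not be unstable: with strong enough atomic repulsion, and away from resonances, widely spaced trains with all their nodes in the light are spectrally stable.

These results concern the low-density cubic model. The stability theorem requires $\kappa-1$ to be below a bound that we have not made explicit, and in this regime the binding is exponentially weak. Stability at larger $\kappa$, nonlinear stability, and the development of the position instability into separated jets remain open.
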